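# An exact criterion and sharp rates for the Hausdorff continuity of logarithmic capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E\subset\mathbb C$ be compact and nonpolar, and let $d_n\to0$. We determine exactly when the capacities of all $\alpha_n$-uniformly perfect sets within Hausdorff distance $d_n$ of $E$ converge to $\operatorname{cap}E$. This happens if and only if deleting any $\log(1/\alpha_n)$ discs of radius $d_n$ from the $d_n$-neighbourhood of $E$ has no effect on its capacity in the limit. The criterion follows from a two-sided inequality with optimal exponents. For Ahlfors regular $E$ we find the worst-case errors in the capacity and in the Green function up to constant factors. For every continuum both errors are $O\big(\sqrt{d\log(1/\alpha)}\big)$.

## 1. Introduction

All sets lie in $\mathbb C$. We write $B(x,r)$ and $\overline B(x,r)$ for open and closed discs, $d_H$ for the Hausdorff distance, and $E^d=\{z:\operatorname{dist}(z,E)\le d\}$.

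A compact set $F$ with more than one point is *$\alpha$-uniformly perfect*, $0<\alpha<1$, if it meets $\{z:\alpha r\le|z-a|\le r\}$ whenever $a\in F$ and $0<r\le\operatorname{diam}F$. Throughout,
$$L=\log(1/\alpha),\qquad L_n=\log(1/\alpha_n).$$

For a compactly supported measure $\nu$ put
$$U^\nu(z)=\int\log\frac1{|z-w|}\,d\nu(w),\qquad I(\nu)=\int U^\nu d\nu,\qquad S_\nu(r)=(\nu\times\nu)\{|z-w|\le r\}.$$
A nonpolar compact set $G$ has equilibrium measure $\mu_G$, energy $V(G)=I(\mu_G)=-\log\operatorname{cap}G$, and Green function $g_G=V(G)-U^{\mu_G}\ge0$. It is *regular* if $g_G=0$ on $G$, or equivalently if $g_G$ is continuous. Uniformly perfect sets are regular.

### Known results

Let $E_n$ be $\alpha_n$-uniformly perfect, with $d_H(E_n,E)\le d_n\to0$. Aseev and Lazareva [2] proved that $\operatorname{cap}E_n\to\operatorname{cap}E$ if $L_n$ is bounded. Kalmykov and Kovalev [4] proved it when $d_n\exp(24L_n\log L_n)$ is bounded, and showed that $d_nL_n=O(1)$ is not sufficient. The best results known to me are in their recent paper [5].

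* **(K1)** The condition $L_n=O(\log(1/d_n))$ suffices for every $E$. No unbounded factor can be inserted in this bound if it is to serve all $E$ [5, Theorems 1.2 and 1.3].
* **(K2)** For a given nonpolar $E$, it suffices that there be probability measures $\nu_k$ on $E$ with $I(\nu_k)\to V(E)$ and $L_nS_{\nu_k}(12d_n)\to0$ for each $k$. In particular, $d_nL_n\to0$ suffices for a circle or a segment [5, Corollaries 2.3 and 3.2].
* **(K3)** If $E$ is regular, convergence of the capacities implies that $g_{E_n}\to g_E$ uniformly [5, Lemma 5.1]. Regularity is necessary for this and, contrary to a claim in [4], is not automatic [5, Theorem 1.4].

The paper [5] also treats higher dimensions and Riesz kernels, which we do not consider. Its results do not determine the admissible sequences $(d_n,\alpha_n)$ for a general given $E$, and they give no rate of convergence.

### New results

Let $\mathcal F(E,d,\alpha)$ be the family of $\alpha$-uniformly perfect compact sets $F$ with $d_H(F,E)\le d$. It grows as $\alpha$ decreases. A supremum over an empty family is $0$.

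**Theorem 1.** *Let $E$ be compact with $\operatorname{cap}E>0$. Let $0<d_n\to0$, $\alpha_n\in(0,1)$, and $\mathcal F_n=\mathcal F(E,d_n,\alpha_n)$. The following are equivalent.*

*(a) $\sup_{F\in\mathcal F_n}|\operatorname{cap}F-\operatorname{cap}E|\to0$.*

*(b) $\operatorname{cap}(E^{d_n}\setminus Z_n)\to\operatorname{cap}E$ whenever each $Z_n$ is a union of at most $L_n$ open discs of radius $d_n$.*

*If $E$ is regular, these are also equivalent to*

*(c) $\sup_{F\in\mathcal F_n}\|g_F-g_E\|_\infty\to0$.*

For polar $E$, (a) always holds, because $F\subset E^{d_n}$. So the question is settled for every compact planar set. Example 1 in Section 6 shows that no condition involving only the finite-energy measures on $E$, such as (K2), can be both necessary and sufficient.

Theorem 1 comes from an inequality at a fixed scale. Define
$$\Lambda=\sup_{F\in\mathcal F(E,d,\alpha)}\log\frac{\operatorname{cap}E^d}{\operatorname{cap}F},\qquad 
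\Delta=\sup_Z\,\log\frac{\operatorname{cap}E^d}{\operatorname{cap}(E^d\setminus Z)},$$
where $Z$ runs over unions of at most $L$ open discs of radius $d$.

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following holds for every compact $E$, every $0<d\le\frac13\operatorname{diam}E$, and every $L\ge250$.*

*(i) $\Lambda\le C(\Delta+\sqrt\Delta)$.*

*(ii) If $\alpha\le(d/\operatorname{diam}E^d)^2$, then $\Lambda\ge c\min(1,\Delta/\kappa)^2$, where $\kappa=\log(\operatorname{diam}E^d/\operatorname{cap}E^d)$.*

*The exponents $1/2$ in (i) and $2$ in (ii) are optimal.*

Under a dimensional hypothesis on $E$ we obtain exact rates. Let $0<s\le2$, and let $E$ have more than one point. We call $E$ *lower $s$-regular* if its Hausdorff content satisfies
$$\mathcal H^s_\infty(E\cap\overline B(x,r))\ge c_0r^s\qquad(x\in E,\ 0<r\le\operatorname{diam}E).\tag{1}$$
We call $E$ *Ahlfors $s$-regular* if $\mathcal H^s(E\cap\overline B(x,r))\asymp r^s$ in the same range. This implies (1). Put
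$$\omega_E(r)=\sup_{E^r}g_E,\qquad S_E=S_{\mu_E}.$$

**Theorem 3.** *Let $E$ be lower $s$-regular, let $L\ge1$, and suppose that $\delta:=dL^{1/s}\le\frac13\operatorname{diam}E$.*

*(i) Every $F\in\mathcal F(E,d,\alpha)$ satisfies*
$$\|g_F-g_E\|_\infty\le C\,\omega_E(\delta),\qquad\Big|\log\frac{\operatorname{cap}E}{\operatorname{cap}F}\Big|\le C\,S_E(\delta).$$

*(ii) If $E$ is Ahlfors $s$-regular and $L\ge L_*$, then some $F\in\mathcal F(E,d,\alpha)$ satisfies*
$$\|g_F-g_E\|_\infty\ge c\,\omega_E(\delta),\qquad\log\frac{\operatorname{cap}E}{\operatorname{cap}F}\ge c\,S_E(\delta).$$

*The positive constants $c,C,L_*$ depend only on $s$ and the regularity constants of $E$.*

For example, for large $L$ and small $\delta$ the worst-case errors have the following exact orders.

| $E$ | Green function | Capacity |
|---|---|---|
| circle | $dL$ | $dL$ |
| segment | $\sqrt{dL}$ | $dL\log\frac1{dL}$ |
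| closed disc | $d\sqrt L$ | $d\sqrt L$ |

**Corollary 4.** *Let $E$ be compact and nonpolar.*

*(i) If $E$ is connected, $L\ge1$ and $dL\le\frac13\operatorname{diam}E$, then every $F\in\mathcal F(E,d,\alpha)$ satisfies*
$$\Big|\log\frac{\operatorname{cap}E}{\operatorname{cap}F}\Big|\le\|g_F-g_E\|_\infty\le C\sqrt{\frac{dL}{\operatorname{diam}E}}$$
*with an absolute constant $C$.*

*(ii) If the one-point components of $E$ form a polar set, then $d_nL_n\to0$ implies (a). If $E$ is a continuum of finite length, the converse also holds.*

*(iii) If $E$ is Ahlfors $s$-regular, then (a) holds if and only if $d_n^sL_n\to0$.*

## 2. Preliminaries

In Sections 2–4, $c$ and $C$ denote positive absolute constants. We use the following standard facts; see [7, 10]. Here $G$ and $G'$ are nonpolar compact sets.

**Energy identities.** Put $p=\int g_{G'}\,d\mu_G\ge0$ and $q=\int g_G\,d\mu_{G'}\ge0$. Then
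$$p-q=V(G')-V(G),\qquad p+q=I(\mu_G-\mu_{G'}).\tag{2}$$
If $G'\subset G$, then $q=0$, so
$$V(G')-V(G)=\int g_{G'}\,d\mu_G=I(\mu_G-\mu_{G'}).\tag{3}$$

**Dirichlet integrals.** Put $\mathcal D(v)=\frac1{2\pi}\int_{\mathbb C}|\nabla v|^2$. Call $v$ *admissible* if it is bounded and continuous, belongs to $W^{1,2}_{\rm loc}$, and has $\mathcal D(v)<\infty$. If $\sigma$ is a difference of two compactly supported probability measures of finite energy, then
$$\mathcal D(U^\sigma)=I(\sigma),\qquad\Big|\int v\,d\sigma\Big|^2\le\mathcal D(v)\,I(\sigma)\quad\text{for admissible }v.\tag{4}$$
For $v\in C_c^\infty$, the inequality is integration by parts and Cauchy–Schwarz. The general case follows by logarithmic cut-off and mollification.

**Jensen's formula.** For $x\in\mathbb C$ and $0<r<R$,
$$\mu_G(\overline B(x,r))\log\frac Rr\le\sup_{\overline B(x,R)}g_G-g_G(x).\tag{5}$$

**Maximum principle.** Everywhere in $\mathbb C$,
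$$g_{G'}\le g_G+\sup_Gg_{G'}.\tag{6}$$
Applied to $E$ and its translates, this gives $\omega_E(r+r')\le\omega_E(r)+\omega_E(r')$.

**Pommerenke's bound** ([9]; see also [5, Lemma 2.4]). If $F$ is $\alpha$-uniformly perfect, then
$$\operatorname{cap}(F\cap\overline B(a,r))\ge\frac{\alpha^2r}{32}\qquad(a\in F,\ 0<r\le\operatorname{diam}F).\tag{7}$$

We also use a theorem from spectral geometry, which develops an idea of Korevaar [6]. An *annulus* is a set $A=\{r\le|z-a|<R\}$ with $0\le r<R<\infty$. Its double is $2A=\{r/2\le|z-a|<2R\}$.

**Theorem** (Grigor'yan–Netrusov–Yau [3, Theorem 1.1 and Corollary 3.2], planar case). *For every finite non-atomic Borel measure $\tau$ on $\mathbb C$ and every integer $J\ge1$, there are annuli $A_1,\dots,A_J$ such that the sets $2A_j$ are pairwise disjoint and $\tau(A_j)\ge c\,\tau(\mathbb C)/J$ for all $j$.*

We need three simple lemmas.

**Lemma 5.** *If $G\cap\overline B(x,r)$ is nonpolar, then*
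$$\sup_{\overline B(x,r)}g_G\le9\,\mu_G(B(x,2r))\,\log\frac{4r}{\operatorname{cap}(G\cap\overline B(x,r))}.$$

*Proof.* Denote the logarithm by $b$, and let $B=B(x,2r)$. The Green function $\Gamma$ of $B$ satisfies $\Gamma(z,w)\le\log(4r/|z-w|)$. The Riesz decomposition in $B$ is
$$g_G=h-\int_B\Gamma(\cdot,w)\,d\mu_G(w),$$
where $h\ge g_G\ge0$ is harmonic.

Let $\nu$ be the equilibrium measure of $G\cap\overline B(x,r)$. Then $\int g_G\,d\nu=0$. Frostman's inequality $U^\nu\le I(\nu)$ gives $\int\Gamma(z,w)\,d\nu(z)\le b$. Hence $\int h\,d\nu\le b\,\mu_G(B)$. By Harnack's inequality, $\sup h\le9\inf h$ on $\overline B(x,r)$, which gives the claim. ∎

The next lemma provides our test sets. Examples made of many tiny pieces go back to Ahlfors and Beurling [1] and are also used in [4, 5]. A *$d$-net* of $E$ is a maximal subset whose points are at mutual distance at least $d$.

**Lemma 6.** *Let $X$ be a $d$-net of $E$ and $0<\rho<d/2$. Put*
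$$F=\bigcup_{x\in X}\overline B(x,\rho),\qquad m_x=\mu_F(\overline B(x,\rho)),\qquad\ell=\log\frac d{2\rho}.$$
*Then $d_H(F,E)\le d$ and $\ell\sum_xm_x^2\le V(F)-V(E^d)$.*

*Proof.* The first claim follows from the maximality of $X$. Let
$$v(z)=\sum_{x\in X}m_x\min\Big(\ell,\ \log^+\frac d{2|z-x|}\Big).$$
The discs $B(x,d/2)$ are disjoint, so $\mathcal D(v)=\int v\,d\mu_F=\ell\sum m_x^2$. They lie in the interior of $E^d$, so $\int v\,d\mu_{E^d}=0$. Now apply (4) and (3) to $\sigma=\mu_F-\mu_{E^d}$. ∎

**Lemma 7.** *Let $\mu,\nu$ be compactly supported probability measures of finite energy, let $Y=I(\mu-\nu)$, and let $r>0$. Then*
$$S_\nu(r)\le C\,(S_\mu(r)+Y),\tag{8}$$
$$(\mu\times\nu)\{|z-w|\le10r\}\le C\Big(S_\mu(r)+\sqrt{S_\mu(r)\,Y}\Big).\tag{9}$$

*Proof.* Put $\|\sigma\|_r=r^{-1}\|\sigma*\mathbf 1_{B(0,r)}\|_{L^2}$. The associated inner product has the nonnegative kernel
$$r^{-2}\operatorname{area}(B(z,r)\cap B(w,r)).$$
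This kernel is at most $\pi$, is at least $1$ for $|z-w|\le r$, and vanishes for $|z-w|\ge2r$.

Covering a disc by boundedly many smaller ones gives $\|\mu\|_{tr}\le C\|\mu\|_r$ for positive $\mu$ and $1\le t\le10$. Consequently,
$$S_\mu(r)\le\|\mu\|_r^2\le C\|\mu\|_{r/2}^2\le CS_\mu(r),$$
and likewise for $\nu$. By Cauchy–Schwarz, the left side of (9) is at most $\|\mu\|_{10r}\|\nu\|_{10r}\le C\|\mu\|_r\|\nu\|_r$.

For $\sigma=\mu-\nu$ we have
$$\sigma*\mathbf 1_{B(0,r)}=-\frac1{2\pi}\sum_{j=1}^2\partial_jU^\sigma*\partial_j\mathbf 1_{B(0,r)}.$$
The measure $\nabla\mathbf 1_{B(0,r)}$ has total variation $2\pi r$. So Young's inequality and (4) give $\|\sigma\|_r\le C\sqrt Y$. Thus $\|\nu\|_r\le\|\mu\|_r+C\sqrt Y$, and both claims follow. ∎

## 3. Proof of Theorem 2(i)

Put $K=E^d$ and $\mu=\mu_K$. The set $K$ is a union of closed discs of radius $d$, so it is regular. We may assume $\Delta<\infty$.

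A *cell* is a closed square of a fixed grid of side $d$. Each cell lies in an open disc of radius $d$.

Suppose that $v\ge0$ is admissible and that $K\cap\{v>0\}$ is covered by at most $L$ cells. Then $v$ vanishes on a compact set $K'=K\setminus Z$ with $V(K')-V(K)\le\Delta$. By (3) and (4),
$$\int v\,d\mu=\int v\,d(\mu-\mu_{K'})\le\sqrt{\Delta\,\mathcal D(v)}.\tag{10}$$
The main step is to extend this to functions that occupy more cells.

**Lemma 8.** *Let $v$ be admissible with $0\le v\le h$, and let $K\cap\{v>0\}$ be covered by $N\ge L$ cells. Then*
$$\int v\,d\mu\le C\sqrt\Delta\,\Big(\sqrt{\tfrac NL\,\mathcal D(v)}+\tfrac NL\,h\Big).$$

*Proof.* The measure $\tau=v\mu$ is non-atomic. Apply the Grigor'yan–Netrusov–Yau theorem to it with $J=\lceil6N/L\rceil\le7N/L$.

The sets $2A_j$ are disjoint. So at most $J/3$ of them contain more than $3N/J$ of the $N$ cells, and at most $J/3$ of them carry more than $3\mathcal D(v)/J$ of the Dirichlet integral. Hence one of the annuli, $A=\{r\le|z-a|<R\}$, has these three properties:

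* $\tau(A)\ge c\,\tau(\mathbb C)/J$;
* $2A$ contains at most $L/2$ of the $N$ cells;
* $\frac1{2\pi}\int_{2A}|\nabla v|^2\le3\mathcal D(v)/J$.

Let $\varphi$ be equal to $1$ on $A$. Let it vanish for $|z-a|\ge3R/2$ and, if $r>0$, for $|z-a|\le3r/4$. In the remaining collars, interpolate linearly in $|z-a|$. By scale invariance, $\mathcal D(\varphi)\le C$.

Suppose that a cell contains both a point $z$ with $\varphi(z)>0$ and a point $z'\notin2A$. Then either $|z'-a|<r/2$ or $|z'-a|\ge2R$. In both cases $|z-z'|\ge|z-a|/3$, so $|z-a|\le3\sqrt2\,d<5d$. At most $121$ cells meet $B(a,5d)$.

It follows that $K\cap\{\varphi v>0\}$ is covered by at most $L/2+121\le L$ cells. By (10),
$$\frac{c\,\tau(\mathbb C)}J\le\int\varphi v\,d\mu\le\sqrt{\Delta\,\mathcal D(\varphi v)}\le\sqrt\Delta\,\Big(\sqrt{3\mathcal D(v)/J}+Ch\Big).$$
Multiplying by $J$ proves the lemma. ∎

Now let $F\in\mathcal F(E,d,\alpha)$. Then $F\subset K$ and $\operatorname{diam}F\ge\operatorname{diam}E-2d\ge d$. Put $\lambda=V(F)-V(K)$; we may assume $\lambda>0$. The function
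$$u=g_F-g_K=\lambda+U^{\mu-\mu_F}$$
is admissible and equals $g_F$ on $K$. By (3) and (4),
$$\int u\,d\mu=\mathcal D(u)=\lambda.\tag{11}$$

For a cell $Q$ meeting $K$, let $x_Q$ be its centre and put $M_Q=\max_Qg_F$. Some point of $F$ lies within $3d$ of $x_Q$. So (7) gives $\operatorname{cap}(F\cap\overline B(x_Q,4d))\ge\alpha^2d/32$, and Lemma 5 gives
$$M_Q\le CL\,\mu_F(B(x_Q,8d)).$$
The discs $B(x_Q,8d)$ have bounded overlap, so $\sum_QM_Q\le CL$.

We finish with Maz'ya's device of dyadic truncation. For $i\ge0$ let $t_i=2^{i-1}\lambda$, and let $N_i$ be the number of cells $Q$ meeting $K$ with $M_Q>t_i$. These cells cover $K\cap\{u>t_i\}$. Summing a geometric series, and then using $t_i\ge\lambda/2$, we get
$$\sum_it_iN_i\le2\sum_QM_Q\le CL,\qquad\sum_iN_i\le\frac{CL}\lambda.\tag{12}$$

Let $k$ be the first index with $N_k\le L$. Put
$$v_i=\min\big((u-t_i)^+,\,t_i\big)\quad(0\le i<k),\qquad v_k=(u-t_k)^+.$$
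Then $u\le\lambda/2+\sum_{i\le k}v_i$. The gradients of the $v_i$ are restrictions of $\nabla u$ to disjoint sets, so $\sum_{i\le k}\mathcal D(v_i)\le\lambda$.

Apply (10) to $v_k$, and Lemma 8 to each $v_i$ with $i<k$. By (11), Cauchy–Schwarz and (12),
$$\frac\lambda2\le\sqrt{\Delta\lambda}+C\sqrt\Delta\,\bigg[\Big(\lambda\sum_i\frac{N_i}L\Big)^{1/2}+\sum_i\frac{t_iN_i}L\bigg]\le\sqrt{\Delta\lambda}+C\sqrt\Delta.$$
Since $\sqrt{\Delta\lambda}\le\lambda/4+\Delta$, we conclude that $\lambda\le4\Delta+C\sqrt\Delta$. ∎

## 4. Proofs of Theorem 2(ii) and Theorem 1

**Proof of Theorem 2(ii).** Rescale so that $K=E^d$ has diameter $1$. Then $d\le1/5$ and $\alpha\le d^2$. Also $\kappa=V(K)\ge\log2$, because capacity is at most half the diameter [10, Theorem 5.3.4].

Take $F$ from Lemma 6 with $\rho=\alpha$. From any point of $F$, every distance in $[0,\alpha]$ is attained within the same disc. Since $\operatorname{diam}F\le1$, the set $F$ is $\alpha$-uniformly perfect. Thus $F\in\mathcal F(E,d,\alpha)$.

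We have $\ell\ge L/2-\log2\ge L/3$. With $\lambda=V(F)-V(K)$, Lemma 6 gives
$$\Lambda\ge\lambda\ge\frac L3\sum_xm_x^2\ge\frac L{3\,\#X}.\tag{13}$$

Let $Z$ be a union of at most $L$ open discs of radius $d$. Each of them meets at most $25$ of the discs of $F$. By Cauchy–Schwarz and (13),
$$m:=\mu_F(Z)\le\Big(25L\sum_xm_x^2\Big)^{1/2}\le9\sqrt\lambda.$$

If $\lambda\ge1/324$, we are done. Otherwise $m\le1/2$. The logarithmic kernel is nonnegative on $K\times K$, so the normalized restriction of $\mu_F$ to $K\setminus Z$ shows that
$$V(K\setminus Z)\le\frac{\kappa+\lambda}{(1-m)^2}\le(\kappa+\lambda)(1+6m)\le\kappa+C\kappa\sqrt\lambda.$$
Hence $\Delta\le C\kappa\sqrt\Lambda$. ∎

The optimality of the exponents is proved in Section 6.

**Proof of Theorem 1.** Rescale so that $\operatorname{diam}E=1/2$. Let $\Lambda_n$ and $\Delta_n$ correspond to $(d_n,\alpha_n)$. Since $\operatorname{cap}E^{d_n}\to\operatorname{cap}E>0$, condition (a) means that $\Lambda_n\to0$, and (b) means that $\Delta_n\to0$. Split the indices into two classes, ignoring a class if it is finite.

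*Indices with $\alpha_n\le d_n^2$.* For large $n$ both parts of Theorem 2 apply, and $\kappa$ stays bounded. So along these indices, $\Lambda_n\to0$ if and only if $\Delta_n\to0$.

*Indices with $\alpha_n>d_n^2$.* Along these, $\Lambda_n\to0$ by (K1). We check that $\Delta_n\to0$ as well. Since $\mu_E$ has finite energy, $S_E(r)\log(1/r)\to0$ as $r\to0$. Split $Z_n$ into at most $L_n$ disjoint Borel sets of diameter at most $2d_n$. By Cauchy–Schwarz,
$$\mu_E(Z_n)^2\le L_nS_E(2d_n)\le2S_E(2d_n)\log(1/d_n)\to0.$$
Restricting $\mu_E$ to the complement of $Z_n$ gives
$$V(E^{d_n})\le V(E^{d_n}\setminus Z_n)\le\frac{V(E)}{(1-\mu_E(Z_n))^2}.$$
Both bounds tend to $V(E)$, so $\Delta_n\to0$.

Thus (a) and (b) are equivalent. For regular $E$, (a) implies (c) by (K3), applied to arbitrary choices $F_n\in\mathcal F_n$ along arbitrary subsequences. Conversely, (c) implies (a) because $g_F-g_E\to V(F)-V(E)$ at infinity. ∎

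## 5. Proof of Theorem 3

Constants may now depend on $s$ and the regularity constants of $E$.

If $x\in E$, $r\le\operatorname{diam}E$, and $E$ misses $\{\beta r\le|z-x|\le r\}$, then (1) gives $c_0\le(2\beta)^s$. So $E$ is $\beta$-uniformly perfect for some $\beta=\beta(s,c_0)$. In particular, $E$ is regular, and by (7),
$$\operatorname{cap}(E\cap\overline B(x,r))\ge cr\qquad(x\in E,\ 0<r\le\operatorname{diam}E).\tag{14}$$
Write $S=S_E(\delta)$.

### Upper bounds

Let $F\in\mathcal F(E,d,\alpha)$. Note that $d\le\delta$ and $d\le\operatorname{diam}F$.

**Step 1: thickness of $F$ at scale $\delta$.** We claim that
$$\operatorname{cap}(F\cap\overline B(x,4\delta))\ge c\delta\qquad(x\in E),\tag{15}$$
with $c$ independent of $\alpha$. We use a local, quantitative form of the energy transfer of [5, Theorem 2.2].

By (1) and Frostman's lemma [8, Theorem 8.8], the set $E\cap\overline B(x,\delta)$ carries a probability measure $\nu$ with $\nu(\overline B(y,t))\le C(t/\delta)^s$ for all $y$ and $t$. Therefore
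$$\iint\log^+\frac{2\delta}{|y-y'|}\,d\nu(y)\,d\nu(y')\le C,\qquad S_\nu(12d)\le\frac CL.\tag{16}$$

Partition $\operatorname{supp}\nu$ into finitely many nonempty Borel sets $P_j\subset\overline B(a_j,2d)$, with $a_j\in F$. Let $\sigma_j$ be the equilibrium measure of $F\cap\overline B(a_j,d)$. The probability measure $\sigma=\sum_j\nu(P_j)\sigma_j$ is carried by $F\cap\overline B(x,4\delta)$.

For $y\in P_i$ and $y'\in P_j$ put
$$W(y,y')=\iint\log\frac\delta{|z-z'|}\,d\sigma_i(z)\,d\sigma_j(z').$$
By (7) and Frostman's inequality, we always have
$$W(y,y')\le\log\frac{32\delta}{\alpha^2d}\le CL.$$
In the integral defining $W$, we have $|z-y|\le3d$ and $|z'-y'|\le3d$. So $W(y,y')\le\log(2\delta/|y-y'|)$ when $|y-y'|>12d$. Now (16) yields
$$I(\sigma)+\log\delta=\iint W\,d\nu\,d\nu\le C,$$
which proves (15).

By (14), (15) and Lemma 5 with $r=5\delta$,
$$g_G(z)\le C\,\mu_G(B(z,10\delta))\qquad\text{for }z\in E^\delta\text{ and }G\in\{E,F\}.\tag{17}$$

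**Step 2: Green functions.** Let $g_F$ attain its maximum over $E$ at $x$. By (6), $g_F-g_F(x)\le g_E$ everywhere. Then (17), (5) and the subadditivity of $\omega_E$ give
$$g_F(x)\le C\mu_F(B(x,10\delta))\le C\sup_{\overline B(x,20\delta)}\big(g_F-g_F(x)\big)\le C\omega_E(20\delta)\le C\omega_E(\delta).$$
Hence $g_F-g_E\le C\omega_E(\delta)$. In the other direction, (6) gives $g_E-g_F\le\sup_Fg_E\le\omega_E(\delta)$.

**Step 3: capacity.** Let $Y=I(\mu_E-\mu_F)$. Both $E$ and $F$ lie in $E^\delta$. By (2), (17) and (9),
$$Y=\int g_F\,d\mu_E+\int g_E\,d\mu_F\le C(\mu_E\times\mu_F)\{|z-w|\le10\delta\}\le C(S+\sqrt{SY}).$$
So $Y\le CS$. By (2), $|V(F)-V(E)|\le Y$. This proves (i).

**Remark 9.** Steps 1–3 need only that $E$ be regular and satisfy (1) at the single scale $r=\delta$. Indeed, (14) was used only at that scale, where it also follows from (16).

### Lower bounds

Let $E$ be Ahlfors $s$-regular and let $L$ be large. Take $X,F,m_x,\ell$ from Lemma 6 with $\rho=\sqrt\alpha\,d$. Then $\ell=L/2-\log2\ge L/3$. Since $(\delta/d)^s=L$, Ahlfors regularity gives
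$$\#\big(X\cap\overline B(z,11\delta)\big)\le CL\qquad(z\in\mathbb C).\tag{18}$$

**Step 4: $F$ is $\alpha$-uniformly perfect.** Let $z\in\overline B(x,\rho)$ with $x\in X$, and let $0<r\le\operatorname{diam}F$. Note that $r/2\le\operatorname{diam}E$.

If $\alpha r\le\rho$, the same disc contains a point at distance $\alpha r$ from $z$. Otherwise $d<\sqrt\alpha\,r$. Choose $y\in E$ with $\beta r/2\le|y-x|\le r/2$, and choose $x'\in X$ with $|x'-y|\le d$. Then
$$(\beta/2-2\sqrt\alpha)\,r\le|x'-z|\le(1/2+2\sqrt\alpha)\,r.$$
For large $L$ this puts $|x'-z|$ in $[\alpha r,r]$. So $F\in\mathcal F(E,d,\alpha)$, and (17) applies to $F$.

**Step 5: $g_E$ is comparatively small on $E^d$.** For $x\in E$, Lemma 5, (14) and (5) give
$$\sup_{\overline B(x,d)}g_E\le C\mu_E(B(x,2d))\le\frac C{\log(\delta/(2d))}\sup_{\overline B(x,\delta)}g_E.$$
The last supremum is at most $\omega_E(\delta)$. By Lemma 5, it is also at most $C\mu_E(B(x,2\delta))$. Hence, with $\varepsilon=C/\log L$,
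$$\omega_E(d)\le\varepsilon\,\omega_E(\delta),\qquad g_E(z)\le\varepsilon\,\mu_E(B(z,3\delta))\quad(z\in E^d).\tag{19}$$

**Step 6: Green functions.** Let $\eta=\|g_F-g_E\|_\infty$. For $x\in X$, (5) with radii $\rho$ and $d/2$ gives $\ell m_x\le\eta+\omega_E(d)$. By (18),
$$\mu_F(B(z,10\delta))\le C(\eta+\omega_E(d))\qquad(z\in\mathbb C).$$
Using $g_E\le g_F+\eta$, (17) and (19), we obtain
$$\omega_E(\delta)\le C\eta+C\varepsilon\,\omega_E(\delta).$$
For large $L$ this gives $\eta\ge c\,\omega_E(\delta)$.

**Step 7: capacity.** Put $K=E^d$, $\lambda=V(F)-V(K)$ and $\gamma=V(E)-V(K)$. By (18) and Lemma 6,
$$S_F(\delta)\le\sum_{\substack{x,x'\in X\\|x-x'|\le2\delta}}m_xm_{x'}\le CL\sum_xm_x^2\le C\lambda.$$
By (3), $I(\mu_F-\mu_K)=\lambda$ and $I(\mu_E-\mu_K)=\gamma$. Two applications of (8) therefore give $S\le C(\lambda+\gamma)$.

On the other hand, (3), (19) and (9) give
$$\gamma=\int g_E\,d\mu_K\le C\varepsilon\,(S+\sqrt{S\gamma}).$$
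So $\gamma\le C\varepsilon S$ once $\varepsilon\le1$. Thus, for large $L$,
$$V(F)-V(E)=(\lambda+\gamma)-2\gamma\ge cS.$$
This proves (ii). ∎

## 6. Consequences and examples

**Proof of Corollary 4.** We begin with a general observation. If $E$ is lower $s$-regular and $d_n^sL_n\to0$, then (a) holds. This follows from Theorem 3(i) with $\max(L_n,1)$ in place of $L$, because $S_E(r)\to0$ as $r\to0$.

*(i)* Let $E$ be a continuum, $x\in E$ and $r\le\operatorname{diam}E$. The image of $E\cap\overline B(x,r)$ under the $1$-Lipschitz map $z\mapsto|z-x|$ contains $[0,r/2]$. So (1) holds with $s=1$ and $c_0=1/2$.

The Koebe growth theorem, applied to the exterior conformal map, gives the classical bound
$$\operatorname{dist}(z,E)\ge4\operatorname{cap}(E)\sinh^2(g_E(z)/2).$$
Also $\operatorname{cap}E\ge\frac14\operatorname{diam}E$. Hence $\omega_E(\delta)\le2\sqrt{\delta/\operatorname{diam}E}$, and Theorem 3(i) gives the second inequality. The first follows by letting $z\to\infty$ in $g_F(z)-g_E(z)$.

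*(ii)* Let $G_j$ be the union of the components of $E$ of diameter at least $1/j$. This set is compact, since a Hausdorff limit of continua is a continuum. For large $j$ it is nonempty, and it is lower $1$-regular by the argument in (i). The sets $G_j$ increase to $E$ minus a Borel polar set, so $\operatorname{cap}G_j\to\operatorname{cap}E$.

If $d_nL_n\to0$, each nonempty $G_j$ satisfies (a), and hence (b). Since $E^{d_n}\supset G_j^{d_n}$,
$$\liminf_n\operatorname{cap}(E^{d_n}\setminus Z_n)\ge\operatorname{cap}G_j.$$
Letting $j\to\infty$ shows that $E$ satisfies (b), and hence (a).

Conversely, let $E$ be a continuum of finite length. For small $d$, each of the disjoint discs $B(x,d/2)$, $x\in X$, contains length at least $d/2$ of $E$. So $\#X\le2\mathcal H^1(E)/d$. If $d_nL_n\ge c>0$ along a subsequence, then the hypotheses of Theorem 2(ii) eventually hold along it, and (13) shows that $\Lambda_n\not\to0$.

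*(iii)* Sufficiency was observed above. Suppose that $d_nL_n^{1/s}\ge\delta_0>0$ along a subsequence. We may take $\delta_0\le\frac13\operatorname{diam}E$. Apply Theorem 3(ii) with $(\delta_0/d_n)^s\le L_n$ in place of $L$. For large $n$ in the subsequence, it gives $F_n\in\mathcal F_n$ with
$$V(F_n)-V(E)\ge cS_E(\delta_0)>0.$$
So (a) fails. ∎

The first two examples use the fact that a compact subset of the unit circle $\mathbb T$ of length $\theta$ has capacity at least $\sin(\theta/4)$ [10, Theorem 5.3.2].

**Example 1: adding a countable set can change the answer.** Let $d_n=16^{-n}$ and $L_n=d_n^{-3/2}$. Put
$$E=\mathbb T\cup\bigcup_{n\ge1}\big\{z\in d_n(\mathbb Z+i\mathbb Z):1-2^{-n}\le|z|\le1\big\}.$$
This compact set has capacity $1$ and carries the same finite-energy measures as $\mathbb T$. By Corollary 4, (a) fails for $\mathbb T$. We show that it holds for $E$.

The set $E^{d_n}$ contains the ring $1-2^{-n}+d_n\le|z|\le1-d_n$, whose width is at least $2^{-n-1}$. A set $Z_n$ as in (b) has area at most $\pi L_nd_n^2=\pi4^{-n}$. By Fubini's theorem, some circle $|z|=r_n$ in the ring meets $Z_n$ in length $O(2^{-n})$. Hence $\operatorname{cap}(E^{d_n}\setminus Z_n)\to1$, and Theorem 1 gives (a).

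**Example 2: the exponent in Theorem 2(i) is optimal.** Let $E=\mathbb T$, $L=d^{-1/2}$ and $d\to0$. Deleting at most $L$ discs of radius $d$ removes length at most $CdL$ from the circle $|z|=1+d$. Since $\operatorname{cap}E^d=1+d$,
$$\Delta\le-\log\cos(CdL)\le C(dL)^2.$$
On the other hand, (13) gives $\Lambda\ge c\,dL$. As $dL\to0$, the exponent $1/2$ cannot be increased.

**Example 3: the exponent in Theorem 2(ii) is optimal.** Let $d\to0$, and put
$$L=1/d,\qquad\delta=d\sqrt L=\sqrt d,\qquad T=\log(4/\delta),\qquad E=\overline B(0,1)\cup\overline B(3,\delta/4).$$
For small $d$ the hypotheses of Theorem 2(ii) hold, and $\kappa$ is bounded.

Place masses $1-1/T$ and $1/T$ uniformly on the large and small boundary circles of $E^d$. For small $d$ this gives
$$V(E^d)\le-\frac2T\Big(1-\frac1T\Big)\log3+\frac1T\le-\frac1T.$$
The small component of $E^d$ is covered by at most $(\sqrt L/2+4)^2\le L$ cells. Deleting it leaves $\overline B(0,1+d)$. So $\Delta\ge1/T-d\ge1/(2T)$.

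Since $g_E\le\log^+|z|$, (5) gives $\mu_E(\overline B(3,\delta/4))\le C/T$ and $\mu_E(\overline B(x,\delta))\le C\delta$ for $x\in\mathbb T$. Therefore $S_E(\delta)\le C/T^2$.

The set $E$ satisfies (1) at $r=\delta$ with $s=2$ and an absolute constant $c_0$. By Remark 9, $|V(F)-V(E)|\le C/T^2$ for all $F\in\mathcal F(E,d,\alpha)$. This family contains $E^d$, so $\Lambda\le C/T^2$. As $T\to\infty$, the exponent $2$ cannot be decreased. This completes the proof of Theorem 2.
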